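\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm,times}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \PP {\mathbb P}
\def \eps {\varepsilon}
\def \cA {\mathcal A}
\def \cD {\mathcal D}
\def \cL {\mathcal L}
\def \ba {\bar{\alpha}}
\def \Id {\mathrm{Id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Sharp Berry-Esseen bounds in a random direction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a random vector in $\RR^n$ with mean zero and identity covariance,
and let $d_\theta$ be the Kolmogorov distance between $\sum_j \theta_j X_j$ and
a standard Gaussian. For every such $X$, we determine the order of magnitude of
the average of $d_\theta$ over the unit sphere, up to an additive error
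$O(1/n)$, and we prove an exponential deviation inequality. For independent
coordinates with average fourth moment $\delta^4$, we obtain
$$ d_\theta \leq C \, \frac{\delta^4 + \log (1/\rho)}{n} $$
outside a set of directions of measure $\rho$. This is optimal in all three
parameters, and it improves the bound $C \delta^4 \log^2(1/\rho)/n$ of Klartag
and Sodin. For dependent coordinates, we remove both the logarithmic factor and
the symmetry assumption from the theorem of Bobkov, Chistyakov and G\"otze. We
also find the optimal tail of $d_\theta$ for log-concave vectors.
\end{abstract}

\section{Introduction}
\label{sec1}

This paper concerns the rate of convergence in the central limit theorem for
generic linear combinations, a subject going back to Sudakov \cite{S}. A random
vector $X = (X_1,\ldots,X_n)$ is \emph{isotropic} if $\EE X = 0$ and
$\EE X \otimes X = \Id$. For $\theta$ in the unit sphere $S^{n-1}$ set
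$$ d_\theta = \sup_{a \in \RR} \left| \PP(X \cdot \theta \leq a) - \Phi(a) \right|, $$
where $\Phi$ is the standard Gaussian distribution function. Using intervals in
place of half-lines changes $d_\theta$ by a factor of at most two. We write
$\sigma_{n-1}$ for the uniform probability measure on $S^{n-1}$.

For independent coordinates and equal coefficients, the Berry-Esseen rate
$1/\sqrt{n}$ cannot be improved in general. Klartag and Sodin \cite{KS}
discovered that most directions do much better: with
$\delta^4 = n^{-1} \sum_j \EE X_j^4$, one has
$d_\theta \leq C \delta^4 \log^2(1/\rho) / n$ outside a set of measure
$\rho \leq 1/2$. Our first result gives the optimal form of their theorem.

\begin{theorem} \label{thm_ind}
Let $X$ be isotropic with independent coordinates, and let $0 < \rho < 1$. Then
for all $\theta$ outside a set of $\sigma_{n-1}$-measure at most $\rho$,
$$ d_\theta \leq C \, \frac{\delta^4 + \log(1/\rho)}{n}, $$
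where $C > 0$ is a universal constant.
\end{theorem}

Theorem \ref{thm_ind} is a special case of a statement about all isotropic
vectors. Put $\psi(r) = \min \{ |r|, r^2 \}$, let
$Y = X / \max \{ |X|, \sqrt{n} \}$, and let $Y'$ be an independent copy of $Y$.
Define
$$ \alpha = \EE \, \psi \left( \frac{|X|^2}{n} - 1 \right), \qquad
\beta = \sqrt{ \EE (Y \cdot Y')^3 + \EE (Y \cdot Y')^4 }. $$
Both terms under the root are non-negative, as
$\EE (Y \cdot Y')^k = |\EE Y^{\otimes k}|^2$. The parameter $\alpha$ measures how
far $X$ is from a thin spherical shell, and $\beta$ measures how far two copies
of $X$ are from being orthogonal.

\begin{theorem} \label{thm_main}
Let $X$ be any isotropic random vector in $\RR^n$. Then for all $t \geq 1$,
\begin{equation} \label{eq_tail}
\sigma_{n-1} \left\{ d_\theta > C \left( \alpha + \beta \sqrt{t} + \frac{t}{n} \right) \right\} \leq e^{-t}.
\end{equation}
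Moreover,
\begin{equation} \label{eq_two}
c \left( \alpha + \beta + \frac{1}{n} \right) \leq \frac{1}{n} + \int_{S^{n-1}} d_\theta \, d\sigma_{n-1}
\leq C \left( \alpha + \beta + \frac{1}{n} \right),
\end{equation}
where $c, C > 0$ are universal constants.
\end{theorem}

Thus the Klartag-Sodin rate $O(1/n)$ holds on average \emph{if and only if}
$\alpha + \beta = O(1/n)$. The summand $1/n$ in the middle of (\ref{eq_two}) is
needed, since $d_\theta \equiv 0$ for a Gaussian vector.

\medskip The closest earlier results for dependent coordinates are due to
Bobkov, Chistyakov and G\"otze. They introduced in \cite{BCG1} the second order
correlation condition
\begin{equation} \label{eq_Lambda}
\Var (AX \cdot X) \leq \Lambda \sum_{i,j=1}^n A_{ij}^2 \qquad \text{for all } A \in \RR^{n \times n},
\end{equation}
and proved that the average of $d_\theta$ is at most $C \Lambda (\log n)/n$ when
$X$ is also symmetric. In \cite{BCG2} they dispensed with symmetry under a
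Poincar\'e inequality with constant $C_P$, which implies (\ref{eq_Lambda}) with
$\Lambda = 4 C_P$. There the bound is $C \, C_P \, t^2 (\log n)/n$ outside a set
of measure $2e^{-t}$. Two-sided estimates for several classes of vectors appear
in \cite{BCG3}.

\begin{theorem} \label{thm_Lambda}
Suppose that $X$ is isotropic and satisfies (\ref{eq_Lambda}) with
$\Lambda \geq 1$. Then for $t \geq 1$, outside a set of directions of measure at
most $e^{-t}$,
\begin{equation} \label{eq_min}
d_\theta \leq C \min \left\{ \frac{\Lambda + t}{n}, \
\Lambda \left[ \frac{\sqrt{t}}{n} + \left( \frac{t}{n} \right)^{3/2} \right] \right\}.
\end{equation}
In particular, the average of $d_\theta$ is at most $C \Lambda / n$.
\end{theorem}

The logarithm was recently removed for log-concave vectors, by Hu \cite{Hu} for
the Wasserstein distance and by Klartag \cite{K} for the Kolmogorov distance.
Klartag proves that $\int d_\theta^2 \, d\sigma_{n-1} \leq C/n^2$, whence
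$d_\theta \leq C/(n \sqrt{\rho})$ outside a set of measure $\rho$. His argument
goes through the densities of the marginals, which need not exist in our
setting. Letwin \cite[Theorem 1.2]{Let} showed that isotropic log-concave
vectors satisfy (\ref{eq_Lambda}) with $\Lambda = 8$. Combining this with
Theorem \ref{thm_Lambda} we obtain:

\begin{corollary} \label{cor_lc}
If $X$ is isotropic and log-concave, and $t \geq 1$, then
$d_\theta \leq C [ \sqrt{t}/n + (t/n)^{3/2} ]$ outside a set of directions of
measure at most $e^{-t}$.
\end{corollary}

The same bound, with $C$ depending on $\max_j \EE X_j^4$, holds for independent
coordinates, since one may then take $\Lambda = 2 \max_j \EE X_j^4$. A
sub-gaussian range in that case was anticipated in a remark in \cite{KS}. Theorem
\ref{thm_ind} and Corollary \ref{cor_lc} are sharp, as shown in Section
\ref{sec7}. We do not claim that the dependence on $\Lambda$ in the second term
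of (\ref{eq_min}) is optimal.

\medskip The logarithm in \cite{BCG1} arises in the Fourier smoothing
inequality, which we avoid. Section \ref{sec2} replaces $\theta$ by a Gaussian
vector. In Section \ref{sec3} we treat one bounded test function by following
the heat flow along the F\"ollmer drift, in the manner of Lehec \cite{Leh}. The
use of higher derivatives for concentration is in the spirit of Adamczak and
Wolff \cite{AW} and of \cite{BCG1}, but our test functions need not be smooth.
Section \ref{sec4} handles the supremum over $a$. It combines Meyer's
inequalities, used to prove tightness by Nourdin and Nualart \cite{NN}, with a
version of Ossiander's truncated chaining \cite{O}. In Section \ref{sec5} we
estimate $\alpha$ and $\beta$, and Section \ref{sec6} completes the proof of
Theorem \ref{thm_Lambda}.

\medskip We write $c, C$ for positive universal constants, not necessarily the
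same at each occurrence. The Euclidean norm of a vector, a matrix or a tensor is
$|\cdot|$. The letter $Z$ denotes a standard Gaussian variable, and $G, \Gamma$
are standard Gaussian vectors in $\RR^n$, whose law is $\gamma_n$. Norms
$\| \cdot \|_p$ are taken with respect to the standard Gaussian measure.

\section{Passing to a Gaussian direction}
\label{sec2}

Let $K = \{ x \in \RR^n ; 1/2 \leq |x| \leq 2 \}$, and let $\mu_X$ be the
restriction to $K$ of the law of $X/\sqrt{n}$. As in \cite{K}, we compare $X$
with $\Gamma$ by means of a signed measure. Set
$$ \nu = \mu_X - \mu_\Gamma, \qquad \mu = \mu_X + \mu_\Gamma, \qquad
\ba = \alpha + \frac{1}{n}, \qquad \eps = \beta + \sqrt{\ba / n}. $$
The parameters of $\Gamma$ satisfy $\alpha(\Gamma) \leq 2/n$ and
$\beta(\Gamma) \leq 3/n$. For a bounded Borel function $f: \RR \to \RR$ define
$$ F_f(y) = \int f(x \cdot y) \, d\nu(x) \qquad (y \in \RR^n). $$
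We abbreviate this to $F_a$ when $f = 1_{(-\infty,a]}$. Note that
$\PP(X/\sqrt{n} \notin K) \leq 2 \alpha$, and similarly for $\Gamma$. Since the
Kolmogorov distance is invariant under scaling,
\begin{equation} \label{eq_red}
\left| d_{y/|y|} - \sup_a |F_a(y)| \right| \leq C \ba \qquad (y \neq 0).
\end{equation}
The direction $\Theta = G/|G|$ has law $\sigma_{n-1}$, so we need to study
$\sup_a |F_a(G)|$.

\begin{lemma} \label{lem_bessel}
Let $V$ be a random vector with $\EE (V \cdot v)^2 \leq |v|^2/n$ for all $v$, and
let $b$ be a random variable. Then for $k \geq 1$,
$$ \left| \EE \, b V^{\otimes k} \right|^2 \leq \frac{1}{n} \, \EE \, b^2 |V|^{2k-2}. $$
\end{lemma}

\begin{proof}
For $k=1$, test against a unit vector and use the Cauchy-Schwarz inequality. In
general, apply this case with $b V_{i_1} \cdots V_{i_{k-1}}$ in place of $b$, and
sum over the indices.
\end{proof}

The lemma applies to $X/\sqrt{n}$ and to $Y$. Hence for any function $b$ on $K$,
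\begin{equation} \label{eq_bessel}
\int (x \cdot v)^2 d\mu \leq \frac{2|v|^2}{n}, \qquad
\left| \int b \, x^{\otimes k} d\nu \right|^2 \leq \frac{C}{n} \int b^2 d\mu \quad (1 \leq k \leq 4).
\end{equation}
For $k = 4$ there is a finer bound. For $x \in K$ put
$w(x) = \int (x \cdot x')^4 d\mu(x')$. Then
\begin{equation} \label{eq_w}
w \leq \frac{C}{n}, \qquad \int w \, d\mu \leq C \eps^2, \qquad
\left| \int b \, x^{\otimes 4} d\nu \right|^2 \leq \int w b^2 d\mu.
\end{equation}
The first inequality follows from (\ref{eq_bessel}). For the second, write
$\int w \, d\mu = |\int x^{\otimes 4} d\mu|^2$, split $\mu = \mu_X + \mu_\Gamma$,
and note that $X/\sqrt{n}$ is a multiple of $Y$ by a factor of at most $2$ when
it lies in $K$. For the third, expand the square and use
$2 |b(x) b(x')| \leq b(x)^2 + b(x')^2$.

For $x \in K$ and $0 \leq s < 1$ let
$f_{s,x}(z) = \EE f(z + \sqrt{1-s} \, |x| Z)$. If $|f| \leq 1$ then
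\begin{equation} \label{eq_der}
|f_{s,x}^{(j)}| \leq C (1-s)^{-j/2} \qquad (0 \leq j \leq 5).
\end{equation}
Our main objects are the tensors
$$ T_{j,k}(s,y) = \int f_{s,x}^{(j)}(x \cdot y) \, x^{\otimes k} \, d\nu(x), \qquad T_k = T_{k,k}. $$
Thus $T_0(s,y) = \EE F_f(y + \sqrt{1-s} \, G)$ and
$\nabla T_{j,k} = T_{j+1,k+1}$, where derivatives are taken in $y$. All of these
tensors are annihilated by $\cL = \partial_s + \Delta/2$. If $\Pi_k$ is the
projection onto the Hermite polynomials of degree $k$, then
\begin{equation} \label{eq_chaos}
\| \Pi_k F_f \|_2^2 = |T_k(0,0)|^2 / k!.
\end{equation}
Let $\lambda$ be the law of $3Z$, and let $m_j(v)$ be the $j$-th derivative of
$z \mapsto \EE f(z + \sqrt{v} Z)$ at zero.

\begin{lemma} \label{lem_low}
Suppose that $\int |f| d\lambda \leq 1$ and $0 \leq j \leq 4$. Then
$|T_{j,0}(0,0)| \leq C \ba$, and
\begin{align*}
|T_{j,k}(0,0)| & \leq C \sqrt{\ba/n} && (k = 1,2), \\
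|T_{j,k}(0,0) - m_j(1) \EE Y^{\otimes k}| & \leq C \sqrt{\ba/n} && (k = 3,4).
\end{align*}
In particular, $|T_{j,k}(0,0)| \leq C \eps$ for $1 \leq k \leq 4$.
\end{lemma}

\begin{proof}
For $1/4 \leq v \leq 4$, each derivative of the density of $\sqrt{v} Z$ is
bounded by a constant times the density of $\lambda$. As $m_j' = m_{j+2}/2$, the
functions $m_j, m_j', m_j''$ are bounded by $C$ on $[1/4,4]$. Set
$m = m_j 1_{[1/4,4]}$. Then for all $v \geq 0$,
\begin{equation} \label{eq_m}
\begin{gathered}
|m(v) - m(1) - m'(1)(v-1)| \leq C \psi(v-1), \\
(1+v) |m(v) - m(1)|^2 \leq C \psi(v-1).
\end{gathered}
\end{equation}
Write $V = X/\sqrt{n}$ and $R = |V|$. The tensor $T_{j,k}(0,0)$ equals
$\EE \, m(R^2) V^{\otimes k}$ minus the same expression for $\Gamma$. The case
$k=0$ follows from (\ref{eq_m}) and $\EE R^2 = 1$. For $k=1,2$, the term
$m(1) \EE V^{\otimes k}$ is the same for $X$ and for $\Gamma$, and we apply Lemma
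\ref{lem_bessel} with $b = m(R^2) - m(1)$. For $k=3,4$, we apply that lemma to
$Y$, with $b = m(R^2) \max \{1,R\}^k - m(1)$. Again $\EE b^2 \leq C \alpha$, and
the whole contribution of $\Gamma$ is at most $C/n \leq C \sqrt{\ba/n}$.
\end{proof}

\section{Deviations of a single test function}
\label{sec3}

In this section $|f| \leq 1$ and $t \geq 1$. Fix $0 < S < 1$ and a set
$\cA \subseteq \RR^n$ with $\gamma_n(\cA) \geq e^{-t}$. Our estimates will not
depend on $S$ or on $\cA$. Put
$$ h = \frac{1}{2} \left( 1 + \frac{1_{\cA}}{\gamma_n(\cA)} \right), \qquad
h_s(y) = \EE h(y + \sqrt{1-s} \, G), \qquad u = \nabla \log h_s. $$
Then $1/2 \leq h_s \leq e^t$ and $h_0(0) = 1$. The vector field $u$ is the
F\"ollmer drift. For a function $\Psi(s,y)$, write $\EE_s \Psi$ for its integral
against the probability measure obtained by weighting the law of $\sqrt{s} G$
with $h_s$. Since $\cL h_s = 0$,
\begin{equation} \label{eq_ito}
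\frac{d}{ds} \EE_s \Psi = \EE_s \left[ \cL \Psi + \partial_u \Psi \right],
\qquad \text{where } \partial_u = u \cdot \nabla.
\end{equation}
We only apply this to functions that are smooth and bounded, with bounded
derivatives, for $s \leq S$. For a tensor-valued function $T(s,y)$ and
$k \geq 1$, define
$$ [T]_k = \left( \int_0^S (1-s)^{k-1} \EE_s |T|^2 \, ds \right)^{1/2}. $$
The function $\Psi = \log h_s \leq t$ satisfies $\cL \Psi = -|u|^2/2$. Hence
(\ref{eq_ito}) and (\ref{eq_bessel}) give
\begin{equation} \label{eq_energy}
[u]_1^2 \leq 2t, \qquad \int [x \cdot u]_1^2 \, d\mu(x) \leq \frac{4t}{n}.
\end{equation}

\begin{lemma} \label{lem_rec}
If $\cL T = 0$ and $k \geq 1$, then
$[T]_k \leq C \left( |T(0,0)| + [\nabla T]_{k+1} + [\partial_u T]_{k+2} \right)$.
\end{lemma}

\begin{proof}
We have $\cL |T|^2 = |\nabla T|^2$. Integrating (\ref{eq_ito}) for
$\Psi = (1-s)^k |T|^2$ yields
\begin{multline} \label{eq_id}
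(1-S)^k \EE_S |T|^2 - |T(0,0)|^2 \\
= -k [T]_k^2 + [\nabla T]_{k+1}^2 + 2 \int_0^S (1-s)^k \EE_s (T \cdot \partial_u T) ds.
\end{multline}
The last integral is at most $[T]_k [\partial_u T]_{k+2}$, and the lemma follows.
\end{proof}

In dimension one, the same identity can be used in the opposite direction.

\begin{lemma} \label{lem_1d}
For $x \in K$ and $1 \leq j \leq 5$, the number
$b_j = [f_{s,x}^{(j)}(x \cdot y)]_j$ satisfies
$b_j^2 \leq C (1 + [x \cdot u]_1^2)$.
\end{lemma}

\begin{proof}
Apply (\ref{eq_id}) to $T = f_{s,x}^{(j)}(x \cdot y)$ with $k = j \geq 0$, the
term $k [T]_k^2$ being absent when $j=0$. By (\ref{eq_der}) we have
$(1-s)^{j/2} |T| \leq C$. Therefore
$$ |x|^2 b_{j+1}^2 \leq C + j b_j^2 + C b_{j+1} [x \cdot u]_1, $$
and we conclude by induction on $j$.
\end{proof}

\begin{lemma} \label{lem_cond}
Suppose that $[T_1]_1 \leq q$ for all choices of $S$ and $\cA$. Then
$$ \PP \left( |F_f(G)| > C \ba + 3 q \sqrt{t} \right) \leq 2 e^{-t}. $$
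\end{lemma}

\begin{proof}
By (\ref{eq_ito}) and (\ref{eq_energy}),
$|\EE_S T_0 - \EE F_f(G)| \leq q \sqrt{2t}$. If $(G_s)$ is a standard Brownian
motion, then $\EE_S T_0 = \EE \, T_0(S,G_S) h(G_1)$. By martingale convergence,
this tends to $\EE F_f(G) h(G)$ as $S \to 1$. Also $|\EE F_f(G)| \leq C \ba$ by
Lemma \ref{lem_low}. Hence the average of $F_f$ over any set $\cA$ of Gaussian
measure at least $e^{-t}$ is at most $C \ba + 3 q \sqrt{t}$ in absolute value. It
follows that each of the two sets $\{ \pm F_f > C \ba + 3 q \sqrt{t} \}$ has
measure less than $e^{-t}$.
\end{proof}

\begin{corollary} \label{cor_point}
We have $\PP \left( |F_f(G)| > C (\ba + \eps \sqrt{t} + t/n) \right) \leq 2e^{-t}$.
\end{corollary}

\begin{proof}
For $1 \leq j,k \leq 3$, the bounds (\ref{eq_bessel}) and (\ref{eq_der}) give
$$ |\partial_u T_{j,k}|^2 \leq \frac{C}{n} \int f_{s,x}^{(j+1)}(x \cdot y)^2 (x \cdot u)^2 d\mu
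\leq \frac{C |u|^2}{n^2 (1-s)^{j+1}}. $$
Consequently,
\begin{equation} \label{eq_drift}
[\partial_u T_{j,k}]_{j+2} \leq C \sqrt{t}/n.
\end{equation}
Lemmas \ref{lem_low} and \ref{lem_rec} now show that
$[T_k]_k \leq C (\eps + \sqrt{t}/n + [T_{k+1}]_{k+1})$ for $k=1,2,3$. By
(\ref{eq_w}), Lemma \ref{lem_1d} and (\ref{eq_energy}),
$$ [T_4]_4^2 \leq C \int w(x) \left( 1 + [x \cdot u]_1^2 \right) d\mu(x)
\leq C \left( \eps^2 + \frac{t}{n^2} \right). $$
Thus $[T_1]_1 \leq C (\eps + \sqrt{t}/n)$, and Lemma \ref{lem_cond} applies.
\end{proof}

\section{Chaining over intervals}
\label{sec4}

Corollary \ref{cor_point} allows a union bound over $e^{Ct}$ values of $a$. It
remains to control the oscillation of $F_a$ between these values. We use two
classical inequalities.

The first is Nelson's hypercontractivity \cite[Theorem 1.4.1]{N}, in its
two-function form. If $Z, Z'$ are jointly Gaussian standard variables whose
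correlation lies in $[-1/2,1/2]$, then
\begin{equation} \label{eq_nelson}
\EE |\phi_1(Z) \phi_2(Z')| \leq \| \phi_1 \|_{3/2} \| \phi_2 \|_{3/2}.
\end{equation}
The second is due to Meyer. Let $N = -\Delta + y \cdot \nabla$ and
$p \in \{3,4\}$. If $Q \in L^p(\gamma_n)$ is orthogonal to all polynomials of
degree at most $3$, then, with constants independent of the dimension,
\begin{equation} \label{eq_meyer}
c \| Q \|_p \leq \| \nabla^4 N^{-2} Q \|_p \leq C \| Q \|_p.
\end{equation}
Indeed, \cite[Theorem 1.5.1]{N} states that
$c \| \nabla^4 V \|_p \leq \| N^2 V \|_p \leq C ( \| \nabla^4 V \|_p + \| V \|_p )$.
For $V = N^{-2} Q$, the derivatives of order at most $3$ have mean zero. Hence
$\| V \|_p \leq C \| \nabla^4 V \|_p$, by four applications of the
Hilbert-valued Poincar\'e inequality in $L^p$, for which see
\cite[Theorem 2.2]{P}.

\medskip For an interval $I$ and a Borel set $B \subseteq K$, decompose
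$$ \int_B 1_I(x \cdot y) d\nu(x) = P_I^B(y) + Q_I^B(y), $$
where $P_I^B$ is the orthogonal projection in $L^2(\gamma_n)$ onto the
polynomials of degree at most $3$. Both parts are additive in $I$ and in $B$. The
Hermite coefficients of $z \mapsto 1_I(|x| z)$ of degree at most $3$ are bounded
by $C \lambda(I)$, so
\begin{equation} \label{eq_P}
|P_I^B(y)| \leq C \lambda(I) \int_B (1 + |x \cdot y|^3) d\mu(x).
\end{equation}
Let $\cD_k$ be the partition of $\RR$ into $2^k$ intervals of equal
$\lambda$-measure, each open on the left. Call $x,x' \in K$ \emph{close} if
$|x \cdot x'| > |x| |x'|/2$. By the definition of $w$,
\begin{equation} \label{eq_close}
\mu \{ x' ; x' \text{ is close to } x \} \leq C w(x).
\end{equation}

\begin{lemma} \label{lem_two}
Suppose that $w \leq \eta$ on $B$, and let $k \geq 0$. Then:
\begin{enumerate}
\item[(i)] $\EE \max_{I \in \cD_k} Q_I^B(G)^4 \leq C ( 2^{-k/3} \eps^4 + \eta^2 \eps^2 )$.
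\item[(ii)] There is a function $\xi \geq 0$ with
$\| \xi \|_2 \leq C 2^{-k/6} \mu(B)$ such that $|Q_J^B| \leq C \eta + \xi$ for
every interval $J$ contained in a member of $\cD_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $I \in \cD_k$. For $x \in K$, remove from $z \mapsto 1_I(|x| z)$ its
Hermite components of degree at most $3$, and apply the one-dimensional operator
$\nabla^4 N^{-2}$. By (\ref{eq_meyer}), the resulting function $\phi_x$ satisfies
$\| \phi_x \|_p \leq C 2^{-k/p}$ for $p=3,4$. Writing $\bar{x} = x/|x|$ and
comparing Hermite expansions, we see that
$$ \nabla^4 N^{-2} Q_I^B(y) = \int_B \phi_x(\bar{x} \cdot y) \, \bar{x}^{\otimes 4} d\nu(x). $$
Therefore, by (\ref{eq_meyer}) and (\ref{eq_w}),
$$ \EE Q_I^B(G)^4 \leq C \int_B \int_B w(x) w(x') \,
\EE \left[ \phi_x(\bar{x} \cdot G)^2 \phi_{x'}(\bar{x}' \cdot G)^2 \right] d\mu(x) d\mu(x'). $$
If $x,x'$ are not close, the expectation is at most $C 2^{-4k/3}$ by
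(\ref{eq_nelson}). Such pairs contribute at most $C 2^{-4k/3} \eps^4$. For close
pairs the expectation is at most $C 2^{-k}$, and by (\ref{eq_close}) they
contribute at most $C 2^{-k} \eta^2 \eps^2$. Now sum over $I \in \cD_k$.

(ii) For $I \in \cD_k$ let $p_I = \mu \{ x \in B ; x \cdot G \in I \}$. If
$J \subseteq I$ then $|Q_J^B(G)| \leq p_I + |P_J^B(G)|$. By (\ref{eq_P}), the
last term is bounded, for all such $J$, by one function of $L^2$-norm at most
$C 2^{-k} \mu(B)$. Let $\zeta$ be the $\mu \otimes \mu$-measure of the set of
pairs in $B \times B$ that are not close, and for which $x \cdot G$ and
$x' \cdot G$ lie in the same member of $\cD_k$. By (\ref{eq_close}),
$p_I^2 \leq C \eta p_I + \zeta$, and so $p_I \leq C \eta + \sqrt{\zeta}$.
Finally, (\ref{eq_nelson}) gives
$\EE \zeta \leq C 2^k \cdot 2^{-4k/3} \mu(B)^2$.
\end{proof}

For $a \in \RR$, let $a_k \in [-\infty,a)$ be the left endpoint of the member of
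$\cD_k$ containing $a$. We set $F_{-\infty} = 0$.

\begin{lemma} \label{lem_osc}
For any $k \geq 0$, with probability at least $1 - C 2^{-k/12}$,
$$ \sup_a |F_a(G) - F_{a_k}(G)| \leq C (\ba + \eps). $$
\end{lemma}

\begin{proof}
We have $F_a - F_{a_k} = P^K_{(a_k,a]} + Q^K_{(a_k,a]}$. Each interval
$(a_j,a_{j+1}]$ is either empty or a member of $\cD_{j+1}$. By (\ref{eq_P}),
$P^K_{(a_k,a]} = \sum_{j \geq k} P^K_{(a_j,a_{j+1}]}$. Lemma \ref{lem_low} and
(\ref{eq_chaos}) give $\| P_I^K \|_2 \leq C \lambda(I) (\ba + \eps)$. Bounding a
maximum of squares by their sum, we obtain
\begin{equation} \label{eq_Pchain}
\Big\| \sup_a |P^K_{(a_k,a]}| \Big\|_2 \leq C \sum_{j \geq k} 2^{-j/2} (\ba + \eps)
\leq C 2^{-k/2} (\ba + \eps).
\end{equation}
For the other part, we stop the chain at a level that depends on $w(x)$. Let
$B_j = \{ x \in K ; w(x) \leq 2^{-j/12} \eps \}$. By (\ref{eq_w}),
$\mu(K \setminus B_j) \leq C 2^{j/12} \eps$. Since $w > 0$ on the support of
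$\mu$, we have $\mu(B_j) \to 0$, and hence $Q^{B_j}_{(a_j,a]} \to 0$ pointwise.
By additivity,
$$ Q^K_{(a_k,a]} = Q^{K \setminus B_k}_{(a_k,a]} + \sum_{j \geq k} Q^{B_j \setminus B_{j+1}}_{(a_j,a]}
+ \sum_{j \geq k} Q^{B_{j+1}}_{(a_j,a_{j+1}]}. $$
We take the supremum over $a$ in each term. By Lemma \ref{lem_two}(ii) with
$\eta = C/n$, the first term is at most $C/n$ plus a function of $L^2$-norm
$C 2^{-k/12} \eps$. By the same lemma with $\eta = 2^{-j/12} \eps$, the $j$-th
term of the first sum has $L^2$-norm at most $C 2^{-j/12} \eps$. By Lemma
\ref{lem_two}(i), the $j$-th term of the second sum has $L^4$-norm at most
$C 2^{-j/24} \eps$. Together with (\ref{eq_Pchain}), this shows that
$$ \sup_a |F_a - F_{a_k}| \leq \frac{C}{n} + \xi, \qquad \text{where }
\| \xi \|_2 \leq C 2^{-k/24} (\ba + \eps). $$
Chebyshev's inequality completes the proof.
\end{proof}

\begin{corollary} \label{cor_union}
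Let $q$ be a non-decreasing function such that
$\PP(|F_a(G)| > q(t)) \leq 4 e^{-t}$ for all $a \in \RR$ and $t \geq 1$. Then
$$ \sigma_{n-1} \left\{ d_\theta > q(Ct) + C (\ba + \eps) \right\} \leq e^{-t} \qquad (t \geq 1). $$
\end{corollary}

\begin{proof}
Choose $k \leq Ct$ so that the exceptional probability in Lemma \ref{lem_osc} is
at most $e^{-t}/2$. Apply the hypothesis, with $t+k+3$ in place of $t$, at each
of the $2^k - 1$ finite endpoints of the members of $\cD_k$. The union of these
exceptional events also has probability at most $e^{-t}/2$. Now use
(\ref{eq_red}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Since $\sqrt{\ba t/n} \leq \ba + t/n$, Corollaries \ref{cor_point} and
\ref{cor_union} yield (\ref{eq_tail}). Write $d = d_\Theta$ and
$D = \ba + \beta$. Integrating (\ref{eq_tail}) gives $\| d \|_4 \leq C D$, which
implies the upper bound in (\ref{eq_two}).

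For the lower bound, note that $e^{-z^2/2}$ has total variation $2$. Testing the
laws of $X \cdot y/\sqrt{n}$ and $\Gamma \cdot y/\sqrt{n}$ against this function,
and averaging over $y = G$, we get
$$ \EE \chi(|X|^2/n) - \EE \chi(|\Gamma|^2/n) \leq 2 \EE d, \qquad \text{where } \chi(v) = (1+v)^{-1/2}. $$
For $v \geq 0$, the quantity $\chi(v) - \chi(1) - \chi'(1)(v-1)$ lies between
$c \psi(v-1)$ and $C \psi(v-1)$. Hence
\begin{equation} \label{eq_alow}
\ba \leq C (\EE d + 1/n).
\end{equation}
Next take $f = 1_{(-\infty,1/2]}$. Then $m_3(1)$ and $m_4(1)$ are non-zero
universal constants, since $\Phi'''$ and $\Phi^{(4)}$ do not vanish at $1/2$. By
Lemma \ref{lem_low}, (\ref{eq_chaos}) and (\ref{eq_red}),
$$ \beta \leq C (\| F_{1/2} \|_2 + \ba) \leq C (\| d \|_2 + \ba). $$
H\"older's inequality gives
$\| d \|_2 \leq \| d \|_1^{1/3} \| d \|_4^{2/3} \leq C (\EE d)^{1/3} D^{2/3}$.
Thus $D \leq C (\EE d)^{1/3} D^{2/3} + C \ba$, and so $D \leq C (\EE d + \ba)$.
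In view of (\ref{eq_alow}), the theorem is proven.
\end{proof}

\section{Estimating the two parameters}
\label{sec5}

For any isotropic $X$ with finite fourth moments,
\begin{equation} \label{eq_par}
\alpha \leq \frac{\Var |X|^2}{n^2}, \qquad
|\EE Y^{\otimes 3}|^2 \leq C \, \frac{|\EE X^{\otimes 3}|^2 + \Var |X|^2}{n^3}.
\end{equation}
The first inequality is clear. For the second, let $V = X/\sqrt{n}$ and
$R = |V|$. Then $V^{\otimes 3} - Y^{\otimes 3} = b V^{\otimes 3}$ with
$b = 1 - \max \{1,R\}^{-3}$. Since $0 \leq b R^2 \leq \frac{3}{2} |R^2 - 1|$,
Lemma \ref{lem_bessel} gives the claim.

\begin{proof}[Proof of Theorem \ref{thm_ind}]
We have $(\EE |X_j|^3)^2 \leq \EE X_j^4$. By independence, both $\Var |X|^2$ and
$|\EE X^{\otimes 3}|^2$ are therefore at most $n \delta^4$. The function
$\phi(z) = z^4/(1+z^4)$ has a bounded third derivative, and
$(Y \cdot Y')^4 \leq 2 \phi(X \cdot X'/n)$, where $X'$ is the copy of $X$
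defining $Y'$. The variables $X_j X_j'$ are independent, with mean zero and
variance one. Replacing them by Gaussians one at a time, as in Lindeberg's proof
of the central limit theorem, we find
$$ \EE \phi \left( \frac{X \cdot X'}{n} \right) \leq \EE \phi \left( \frac{Z}{\sqrt{n}} \right)
+ \frac{C}{n^3} \sum_{j=1}^n (\EE |X_j|^3)^2 \leq \frac{C \delta^4}{n^2}. $$
By (\ref{eq_par}), $\alpha \leq \delta^4/n$ and $\beta \leq C \delta^2/n$. Apply
(\ref{eq_tail}) with $t = \max \{ 1, \log(1/\rho) \}$, and use
$\delta^2 \sqrt{t} \leq \delta^4 + t$ and $\delta \geq 1$.
\end{proof}

\begin{lemma} \label{lem_Lambda}
Under the assumptions of Theorem \ref{thm_Lambda}, $\alpha \leq \Lambda/n$ and
$\beta \leq C \sqrt{\Lambda}/n$.
\end{lemma}

\begin{proof}
Condition (\ref{eq_Lambda}) implies that $\Var |X|^2 \leq \Lambda n$. It also
implies that for every unit vector $v$ and every random variable $b$,
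\begin{equation} \label{eq_dual}
\EE (X \cdot v)^4 \leq \Lambda + 1, \qquad
|\EE \, b (X \otimes X - \Id)|^2 \leq \Lambda \EE b^2,
\end{equation}
the latter by duality. Taking $b = X_i$ and summing over $i$ gives
$|\EE X^{\otimes 3}|^2 \leq \Lambda n$. Also,
$\EE (Y \cdot Y')^4 \leq \EE (X \cdot Y')^4/n^2 \leq (\Lambda+1)/n^2$. Now use
(\ref{eq_par}).
\end{proof}

Lemma \ref{lem_Lambda} and (\ref{eq_tail}) prove the bound $C(\Lambda + t)/n$ in
Theorem \ref{thm_Lambda}.

\section{Sub-gaussian tails}
\label{sec6}

Here we prove the second bound in (\ref{eq_min}). By Corollary \ref{cor_union}
and Lemma \ref{lem_Lambda}, it suffices to show that for $a \in \RR$ and
$t \geq 1$,
\begin{equation} \label{eq_goal}
\PP \left( |F_a(G)| > C \Lambda \left[ \sqrt{t}/n + (t/n)^{3/2} \right] \right) \leq 4 e^{-t}.
\end{equation}
As $|F_a| \leq 1$, we may assume that $t \leq n$ and $\Lambda \leq n$. Set
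$\ell = (t/n)^{3/2}$. Fix a smooth, non-increasing function $f$ with
$1_{(-\infty,a]} \leq f \leq 1_{(-\infty,a+\ell]}$ and $|f'''| \leq C/\ell^3$. We
keep the notation of Section \ref{sec3} for this $f$.

We need a pointwise bound for the drift. The vector $\sqrt{1-s} \, u(s,y)$ is the
barycenter of the probability measure with density
$h(y + \sqrt{1-s} \, \cdot)/h_s(y) \leq 2 e^t$ with respect to $\gamma_n$. By
Jensen's inequality,
$\exp(\sqrt{1-s} \, u \cdot v) \leq 2 e^{t + |v|^2/2}$ for all $v \in \RR^n$.
Hence $(1-s) |u|^2 \leq 4t$, and for any $T$,
\begin{equation} \label{eq_u}
[\partial_u T]_{k+2} \leq 2 \sqrt{t} \, \Big[ \sup_{|v|=1} |\partial_v T| \Big]_{k+1}.
\end{equation}
Write $W_j = T_{j,0}$ and $M_j = T_{j,2} - W_j \Id/n$. Since $\Gamma$ satisfies
(\ref{eq_Lambda}) with constant $2$, we get from (\ref{eq_dual}) that
\begin{equation} \label{eq_dual2}
\left| \int b \left( x \otimes x - \frac{\Id}{n} \right) d\nu \right|^2 \leq \frac{C \Lambda}{n^2} \int b^2 d\mu.
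\end{equation}
Because $t \leq n$, Lemma \ref{lem_1d} and (\ref{eq_energy}) show that
$\int [f_{s,x}^{(j)}(x \cdot y)]_j^2 \, d\mu \leq C$ for $1 \leq j \leq 5$. Thus
(\ref{eq_dual2}) and (\ref{eq_bessel}) give
\begin{equation} \label{eq_M}
[M_2]_2 + [M_4]_4 \leq C \sqrt{\Lambda}/n, \qquad [T_{5,1}]_5 \leq C/\sqrt{n}.
\end{equation}

\begin{lemma} \label{lem_trace}
We have $[T_{3,1}]_3 \leq C \sqrt{\Lambda t}/n$ and $[W_2]_2 \leq C \Lambda t/n$.
\end{lemma}

\begin{proof}
Recall that $\ba \leq 2\Lambda/n \leq 2 \sqrt{\Lambda/n}$. We apply Lemma
\ref{lem_rec} three times, with the initial values given by Lemma \ref{lem_low}.
The drift term is bounded by (\ref{eq_u}) in the first and third lines below, and
by (\ref{eq_drift}) in the second. Using also (\ref{eq_M}),
\begin{align*}
[W_4]_4 & \leq C \left( \ba + \sqrt{t} \, [T_{5,1}]_5 \right) \leq C \sqrt{\Lambda t/n}, \\
[T_{3,1}]_3 & \leq C \left( \sqrt{\ba/n} + [M_4]_4 + [W_4]_4/\sqrt{n} + \sqrt{t}/n \right)
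\leq C \sqrt{\Lambda t}/n, \\
[W_2]_2 & \leq C \left( \ba + \sqrt{t} \, [T_{3,1}]_3 \right) \leq C \Lambda t/n. \qedhere
\end{align*}
\end{proof}

From now on $M = M_2$, and $\kappa(s,y) = \sup_{|v|=1} |\partial_v M(s,y)|$.

\begin{lemma} \label{lem_kappa}
We have $[\kappa]_3^2 \leq C \Lambda^{3/2}/n^3$.
\end{lemma}

\begin{proof}
Let $\tau = \ell + \sqrt{1-s}$. Then
$|f_{s,x}'''(z)| \leq C \tau^{-3} \chi(z)$, where
$\chi(z) = \exp(-c(z-a)^2/\tau^2)$. To see this, place two of the three
derivatives on the Gaussian kernel when $\sqrt{1-s} \geq \ell$, and all three on
$f$ otherwise. By (\ref{eq_dual2}), the Cauchy-Schwarz inequality and
(\ref{eq_dual}),
$$ \kappa^2 \leq \frac{C \Lambda}{n^2} \sup_{|v|=1} \int f_{s,x}'''(x \cdot y)^2 (x \cdot v)^2 d\mu
\leq \frac{C \Lambda^{3/2}}{n^3 \tau^6} \left( \int \chi(x \cdot y) d\mu \right)^{1/2}. $$
We claim that for $s \leq S$ and $x \in K$,
\begin{equation} \label{eq_chi}
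\EE_s \chi(x \cdot y) \leq C \tau + 2 [x \cdot u]_1^2.
\end{equation}
This is trivial for $s < 1/2$. Fix $s \geq 1/2$, and for $0 \leq r \leq s$ put
$$ \Psi(r,y) = \log \EE \exp \chi \left( x \cdot (y + \sqrt{s-r} \, G) \right). $$
Then $\Psi(0,0) \leq 2 \EE \chi(\sqrt{s} \, x \cdot G) \leq C \tau$. Moreover,
$\cL \Psi = -|\nabla \Psi|^2/2$ and $\nabla \Psi$ is parallel to $x$, so that
$\cL \Psi + \partial_u \Psi \leq 2 (x \cdot u)^2$. Integrating (\ref{eq_ito}) over
$0 \leq r \leq s$ proves (\ref{eq_chi}). Combining it with (\ref{eq_energy}) and
Jensen's inequality,
$$ [\kappa]_3^2 \leq \frac{C \Lambda^{3/2}}{n^3} \int_0^1 \frac{\sqrt{\tau + t/n}}{\tau^2} \, ds
\leq \frac{C \Lambda^{3/2}}{n^3} \left( 4 + \sqrt{t/n} \, \log(1 + \ell^{-2}) \right). $$
The last factor is bounded, by our choice of $\ell$.
\end{proof}

We control the operator norm of $M$ by the Schatten norm
$\| M \|_{S_4} = (\Tr M^4)^{1/4}$. The computation is the familiar one behind the
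non-commutative Khintchine inequality.

\begin{lemma} \label{lem_S4}
We have $\big[ \| M \|_{S_4} \big]_2 \leq C \Lambda (n^{1/4} + \sqrt{t}) / n^{3/2}$.
\end{lemma}

\begin{proof}
Let $\Sigma = \sum_i (\partial_i M)^2$. Since $M$ is symmetric and $\cL M = 0$,
$$ \cL \Tr M^4 = 4 \Tr (M^2 \Sigma) + 2 \sum_i \Tr (M \, \partial_i M)^2
\leq 6 \| M \|_{S_4}^2 |\Sigma|. $$
For $\omega > 0$, the function $\Psi = (\omega + \Tr M^4)^{1/2}$ therefore
satisfies $\cL \Psi \leq 3 |\Sigma|$. Also,
$|\partial_u \Psi| \leq 2 \| M \|_{S_4} \kappa |u|$. Apply (\ref{eq_ito}) to
$(1-s)^2 \Psi$, use $(1-s)|u|^2 \leq 4t$, and let $\omega \to 0$. As in Lemma
\ref{lem_rec}, we obtain
\begin{equation} \label{eq_S4}
\big[ \| M \|_{S_4} \big]_2 \leq C \left( |M(0,0)| + \big[ |\Sigma|^{1/2} \big]_3 + \sqrt{t} \, [\kappa]_3 \right).
\end{equation}
We have $M = T_2 - W_2 \Id/n$ and $\nabla W_2 = T_{3,1}$, and the tensor
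$\nabla T_2$ is symmetric in all its indices. Hence for a unit vector $v$,
$$ \Sigma v \cdot v = \sum_i |(\partial_i M) v|^2 \leq 2 |\partial_v T_2|^2 + \frac{2 |T_{3,1}|^2}{n^2}
\leq 4 \kappa^2 + \frac{4 (T_{3,1} \cdot v)^2}{n} + \frac{2 |T_{3,1}|^2}{n^2}. $$
The Euclidean norm is monotone on positive semi-definite matrices, so
$|\Sigma| \leq 4 \sqrt{n} \kappa^2 + 6 |T_{3,1}|^2/n$. Finally, apply
(\ref{eq_dual}) to $X$ with $b = m(|X|^2/n) - m(1)$, where
$m = m_2 1_{[1/4,4]}$, and do the same for $\Gamma$. By (\ref{eq_m}), this gives
$|M(0,0)| \leq C \sqrt{\Lambda \ba}/n \leq C \Lambda/n^{3/2}$. Substitute these
bounds and Lemmas \ref{lem_trace} and \ref{lem_kappa} into (\ref{eq_S4}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Lambda}]
It remains to establish (\ref{eq_goal}). Since $\nabla T_1 = M + W_2 \Id/n$,
Lemma \ref{lem_rec} and (\ref{eq_u}) give
$$ [T_1]_1 \leq C \left( \sqrt{\frac{\ba}{n}} + [M]_2 + \frac{[W_2]_2}{\sqrt{n}}
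+ \sqrt{t} \, \big[ \| M \|_{S_4} \big]_2 + \frac{\sqrt{t} \, [W_2]_2}{n} \right). $$
Note that $\sqrt{t}/n^{5/4} \leq 1/n + t/n^{3/2}$. By (\ref{eq_M}) and Lemmas
\ref{lem_trace} and \ref{lem_S4}, we conclude that
$[T_1]_1 \leq C \Lambda (1/n + t/n^{3/2})$. Lemma \ref{lem_cond} now yields
$$ \PP \left( F_f(G) > C \Lambda \left[ \sqrt{t}/n + (t/n)^{3/2} \right] \right) \leq 2 e^{-t}. $$
In fact its proof gives $e^{-t}$ for this one-sided event. Next,
$$ F_a(y) \leq F_f(y) + \mu_\Gamma \{ x ; a < x \cdot y \leq a + \ell \}
\leq F_f(y) + \ell \sqrt{n}/|y|, $$
and $\PP(|G| \leq c \sqrt{n}) \leq e^{-n} \leq e^{-t}$ for a small constant $c$.
This bounds the upper tail of $F_a(G)$ by $2e^{-t}$. The lower tail is treated in
the same way, with $f(\cdot + \ell)$ in place of $f$.
\end{proof}

\section{Examples}
\label{sec7}

We end by showing that Theorem \ref{thm_ind} and Corollary \ref{cor_lc} cannot be
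improved. Both examples rely on the following consequence of the Cauchy-Schwarz
inequality: for $\cA \subseteq \RR^n$ and $v \in \RR^n$,
\begin{equation} \label{eq_shift}
\PP(G \in \cA) \geq e^{-|v|^2} \, \PP(G + v \in \cA)^2.
\end{equation}

\begin{lemma}
For any $1 \leq k \leq n$ there is an isotropic vector with independent
coordinates and $k \leq \delta^4 \leq Ck$, such that
$$ \sigma_{n-1} \left\{ d_\theta \geq c \, \frac{\delta^4 + t}{n} \right\} \geq c e^{-t}
\qquad (1 \leq t \leq n). $$
\end{lemma}

\begin{proof}
Let $L$ be a large universal constant. For $j \leq k$, let $X_j = \pm \sqrt{Ln}$
with probability $1/(2Ln)$ each, and $X_j = 0$ otherwise. Let the remaining
coordinates be standard Gaussian. Then $Lk \leq \delta^4 \leq Lk + 3$. With
probability at least $1 - k/(Ln)$ the first $k$ coordinates vanish. Conditioned
on this, $X \cdot \theta$ is Gaussian of variance
$1 - \sum_{j \leq k} \theta_j^2$. Comparing distribution functions at $a=1$,
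$$ d_\theta \geq c \sum_{j \leq k} \theta_j^2 - \frac{k}{Ln}. $$
With probability at least $1/4$ we have $G_1 \geq 0$,
$\sum_{j \leq k} G_j^2 \geq ck$ and $|G|^2 \leq 10n$. Applying (\ref{eq_shift})
with $v = \sqrt{t} e_1$, we see that
$\sum_{j \leq k} \theta_j^2 \geq c (k+t)/n$ on a set of measure at least
$e^{-t}/16$. Here $c$ does not depend on $L$, and the lemma follows by taking $L$
large.
\end{proof}

The second example is the one used by Hu \cite{Hu} for the average Wasserstein
distance.

\begin{lemma}
Let $X_1 + 1, \ldots, X_n + 1$ be independent exponential variables of mean one.
Then
$$ \sigma_{n-1} \left\{ d_\theta \geq c \left[ \frac{\sqrt{t}}{n} + \left( \frac{t}{n} \right)^{3/2} \right] \right\}
\geq c e^{-t} \qquad (C \leq t \leq cn). $$
\end{lemma}

\begin{proof}
Put $p_3 = \sum_j \theta_j^3$ and $p_4 = \sum_j \theta_j^4 \geq p_3^2$. The
fourth derivative of $\log(1 - ir)$ is bounded on $\RR$. Hence for all real $r$,
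$$ \log \EE e^{i r X \cdot \theta} = -r^2/2 - i p_3 r^3/3 + O(p_4 r^4). $$
The exponential function is $1$-Lipschitz on the left half-plane, so
$$ \EE \sin(r X \cdot \theta) = -p_3 r^3 e^{-r^2/2}/3 + O \left( p_4 (r^4 + r^6) \right). $$
Testing against $z e^{-z^2/2} = \EE Z \sin(Zz)$, which has bounded variation, we
obtain $d_\theta \geq c |p_3| - C p_4$.

Let $v = \frac{1}{2} \sqrt{t} \, (e_1 + (1,\ldots,1)/\sqrt{n})$ and $g = G + v$,
so that $|v|^2 \leq t$. The mean of $\sum_j g_j^3$ is
$\sum_j (v_j^3 + 3 v_j) \geq c (t^{3/2} + \sqrt{tn})$. Its variance and the mean
of $\sum_j g_j^4$ are at most $C(n + t^2)$. Since $C \leq t \leq cn$, the
inequalities of Chebyshev and Markov show that with probability at least $1/2$,
$$ \frac{n}{2} \leq |g|^2 \leq 3n, \qquad \sum_j g_j^3 \geq c (t^{3/2} + \sqrt{tn}), \qquad
\sum_j g_j^4 \leq C (n + t^2). $$
For $\theta = g/|g|$ we then have $p_3 \geq c [\sqrt{t}/n + (t/n)^{3/2}]$ and
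$p_4 \leq C [1/n + (t/n)^2]$. In our range of $t$, the ratio $p_4/p_3$ is
therefore smaller than any prescribed universal constant. The lemma follows from
(\ref{eq_shift}).
\end{proof}

\end{document}
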